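\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{prop}{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Erd\H os--Szekeres products and majorants of exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Erd\H os and Szekeres \cite{ES} asked in 1959 how small
\[
M:=\max_{|z|=1}\,\bigl|(1-z^{a_1})(1-z^{a_2})\cdots(1-z^{a_n})\bigr|
\]
can be for positive integers $a_1,\ldots,a_n$. They showed that $M\geq\sqrt{2n}$, and Erd\H os later asked whether $\log M$ is always at least a power of $n$ (this is Problem 256 in \cite{Bl}). It is not: Belov and Konyagin \cite{BK} found exponents with $\log M\ll(\log n)^4$. Their construction, however, uses the same exponent many times.

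What happens if the exponents are distinct? Here we expect a power of $n$, but there is a reason for this to be hard. By an inequality of Atkinson \cite{At}, such a bound implies a power bound in Chowla's problem on the minimum of $\sum_j\cos(a_j\theta)$. The latter was proved by Sanders \cite{Sa} for dense sets of frequencies, and in general only in 2025, by Bedert \cite{Be} and by Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ}. These theorems do not apply to the logarithm of our product, whose Fourier coefficients are divisor sums.

We assume from now on that the exponents form a set $A\subseteq\{1,\ldots,N\}$ of size $n\geq1$, and we write $M(A)$ for the maximum. We say that $A$ is {\it $\delta$-dense} if $n\geq\delta N$. Bourgain and Chang \cite{BC} proved that $M(A)$ is exponentially large for $\delta$-dense sets when $\delta$ is close enough to $1$. They also gave a bound for sets with a large dissociated subset, but it says nothing when $N$ is a power of $n$. For small fixed $\delta$ the best published bound I know is still $M(A)\gg\sqrt n$.

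Our main theorem answers the question of Erd\H os for sets of any positive density.

\begin{thm}\label{dense}
There is an absolute constant $c>0$ such that if $0<\delta\leq1$, $N\geq N_0(\delta)$ and $A$ is $\delta$-dense, then
\[
\log M(A)\geq N^{c/\log^2(2/\delta)}.
\]
\end{thm}

For sparse sets we come close to a power.

\begin{thm}\label{sparse}
There are absolute constants $c,c'>0$ such that for all $N\geq16$ and all $A$
\[
\log\log M(A)\geq\frac{c\log n}{(\log\log N)^8}-c'(\log\log N)^2.
\]
In particular, if $\kappa\geq1$ is fixed, $N\leq n^\kappa$ and $n$ is large, then
\[
\log M(A)\geq n^{c/(2(\log\log n)^8)}.
\]
\end{thm}

I do not know how to remove the power of $\log\log n$, and the power bound for completely arbitrary sets of distinct exponents remains open.

A bound in the opposite direction is already known. Kolountzakis constructed sets with $N=2n+O(\sqrt n)$ and $\log M(A)\ll\sqrt n\log n$ (see \cite[(1.7)]{BC}). Hence for every fixed $\delta<1/2$ the least value of $\log M(A)$ over $\delta$-dense sets lies between a positive power of $N$ and $N^{1/2+o(1)}$.

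To prove the lower bounds we pass to exponential sums. Write $e(\theta)=e^{2\pi i\theta}$, and for a finitely supported function $u$ on $\Z$ put
\[
\wh u(\theta):=\sum_m u(m)e(m\theta),\qquad \|u\|:=\int_0^1|\wh u(\theta)|\,d\theta.
\]
We have $\wh{uv}=\wh u*\wh v$, so $\|uv\|\leq\|u\|\,\|v\|$. All implied constants below are absolute.

Let $f$ be the indicator function of a finite non-empty set $S\subset\Z$. We call a finitely supported even function $w:\Z\to\R$ a {\it majorant} of $f$ if
\[
|\wh f(\theta)|\leq\wh w(\theta),\qquad\theta\in\R.
\]
For $S=-S$ this says that the two Hermitian forms $\sum_{i,j}(w\pm f)(i-j)z_i\bar z_j$ are positive semi-definite. Integrating gives $\|f\|\leq w(0)$. Our plan is to play this positivity against the fact that $f$ takes integer values.

\begin{lem}\label{maj}
Let $S=A\cup(-A)$ and $\lambda=\log M(A)$. Then $f$ has a majorant $w$ supported in $(-2N,2N)$ with
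\[
w(0)\leq12\lambda(1+\log2N),\qquad 0\leq w(m)\leq3\sigma_{-1}(m)^2\quad(m\neq0),
\]
where $\sigma_{-1}(m)$ is the sum of $1/d$ over the positive divisors $d$ of $m$.
\end{lem}

\begin{proof}
We use M\"obius inversion, as Bourgain \cite{Bo} did for sum-free sets and as is done in \cite{BC} for the present problem. The function
\[
F(\theta):=2\lambda-2\sum_{a\in A}\log|1-e(a\theta)|
\]
is non-negative and integrable. Its mean is $2\lambda$, and its $m$-th Fourier coefficient for $m\neq0$ is $\sum_{k\mid m}f(m/k)/k$, which lies in $[0,\sigma_{-1}(m)]$. Put
\[
F_0(\theta):=\sum_{d\leq2N}\frac{\mu(d)}dF(d\theta),\qquad
F_1(\theta):=\sum_{d\leq2N}\frac1dF(d\theta),
\]
and let $b_0,b_1$ be their means. Then $|F_0|\leq F_1$ and $|b_0|\leq b_1\leq2\lambda(1+\log2N)$. For $0<|m|\leq2N$ the $m$-th coefficient of $F_0$ is $f(m)$, and that of $F_1$ lies in $[0,\sigma_{-1}(m)^2]$.

Let $\Phi_N\geq0$ be the Fej\'er kernel, with coefficients $\max(0,1-|m|/N)$. The coefficients of $2\Phi_{2N}-\Phi_N$ are $1$ for $|m|\leq N$ and $0$ for $|m|\geq2N$. Therefore
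\[
\wh f=(F_0-b_0)*(2\Phi_{2N}-\Phi_N),
\]
and we may take $\wh w=(F_1+b_1)*(2\Phi_{2N}+\Phi_N)$.
\end{proof}

We need three facts about an arbitrary indicator function $f$ with a majorant $w$. The first is that, when $w$ is small, the values of $f$ rarely form a Hadamard matrix. Let $s\geq2$ be a power of $2$ and let $H=(h_{ij})$ be the $s\times s$ tensor power of $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. Its rows are distinct, its operator norm is $\sqrt s$, and at least half of its entries equal $1$. For $x,y\in\Z^s$ define the finite set
\[
B(x,y):=\{a\in\Z\;|\;2f(a+x_i+y_j)-1=h_{ij}\text{ for all }i,j\},
\]
and define the {\it pattern number} of $f$ as
\[
b_s:=\max_{x,y\in\Z^s}|B(x,y)|.
\]

\begin{lem}\label{pat}
{\rm(i)} For every even $p\geq2$ we have $b_s\leq(2/\sqrt s)^p\sum_mw(m)^p$.

{\rm(ii)} Let $K\geq2$ and $L\geq1$. If $w(0)\leq K$, if $|w(m)|\leq L$ for $m\neq0$, and if $s\geq16L^2$, then $b_s\leq K^{5s^2}$.
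\end{lem}

\begin{proof}
Fix $x,y$, let $B=B(x,y)$, and put
\[
g(a):=s^{-3/2}\sum_{i,j}h_{ij}f(a+x_i+y_j).
\]
Then $g\geq\sqrt s/2$ on $B$. Since $|\sum h_{ij}e(-x_i\theta)e(-y_j\theta)|\leq s^{3/2}$, we also have $|\wh g|\leq\wh w$.

Now $\sum_ag(a)^p$ is the value at $0$ of the $p$-fold convolution of $\wh g$, and likewise for $w$. Hence $\sum g^p\leq\sum w^p$ (this is the majorant inequality of Hardy and Littlewood). As $p$ is even, this gives (i).

For (ii) we use a device of Bedert \cite[\S5]{Be}. Let $\beta=|\wh{1_B}|$, with Fourier coefficients $\beta_m$. From $1_B^2=1_B$ we get $\beta\leq\beta*\beta$. Also $\beta_0=\|1_B\|$ and $\sum|\beta_m|^2=|B|$. Thus
\[
\frac{\sqrt s}2|B|\leq\sum_{a\in B}g(a)\leq\int_0^1\wh w\cdot(\beta*\beta)
=\sum_mw(m)\beta_m^2\leq K\|1_B\|^2+L|B|,
\]
and so $|B|\leq K\|1_B\|^2$. The function $1_B$ is a product of $s^2$ translates of $f$ or $1-f$, at least one of them of $f$. Hence $\|1_B\|\leq(K+1)^{s^2}\leq K^{2s^2}$, and (ii) follows.
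\end{proof}

The second fact is that a small pattern number forces many translates of $f$ to be nearly equal. The proof is a sampling argument of the kind used by Alon, Fischer and Newman \cite{AFN} and by Alon, Fox and Zhao \cite{AFZ}. It rests on the Sauer--Shelah lemma: given more than $\sum_{i<s}\binom ki$ distinct vectors in $\{0,1\}^k$, there are $s$ coordinates on which they take all $2^s$ values.

\begin{lem}\label{near}
Let $X,Y\subset\Z$ be finite and non-empty, let $0<\gamma<1$ and let $R\geq5s/\gamma$. Suppose that
\[
|X-X|\leq R|X|,\qquad|Y-Y|\leq R|Y|,\qquad|Y|>b_sR^{5s^2}.
\]
Then there is $U\subseteq X$ with $|U|\geq R^{-5s}|X|$ such that
\[
\sum_{y\in Y}|f(u+y)-f(u'+y)|\leq2\gamma|Y|,\qquad u,u'\in U.
\]
\end{lem}

\begin{proof}
Say that $(x,y)\in X^s\times Y^s$ {\it displays} $H$ if $2f(x_i+y_j)-1=h_{ij}$ for all $i,j$. Once $x_1$ and the differences $x_i-x_1$, $y_j-y_1$ are given, this happens for at most $b_s$ values of $y_1$. So a uniformly random pair displays $H$ with probability at most
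\[
\frac{b_s\,|X|\,|X-X|^{s-1}|Y-Y|^{s-1}}{|X|^s|Y|^s}\leq\frac{b_sR^{2s}}{|Y|}.
\]

Call $u,u'\in X$ {\it close} if $f(u+y)\neq f(u'+y)$ for at most $\gamma|Y|$ elements $y\in Y$. It suffices to find one element that is close to at least $R^{-5s}|X|$ elements of $X$. Suppose there is none. Put $k=\lceil(4s/\gamma)^2\rceil\leq R^2$ and $r=k^s\leq R^{2s}$, and note that
\[
\gamma k\geq4s\sqrt k\geq2s\log k+1.
\]
Choose $x_1,\ldots,x_r\in X$ and $y_1,\ldots,y_k\in Y$ uniformly and independently. The probability that two rows of the $r\times k$ matrix $(f(x_i+y_j))$ coincide is at most
\[
\frac{r^2}2\left(R^{-5s}+e^{-\gamma k}\right)\leq\frac12.
\]
If the rows are distinct, the Sauer--Shelah lemma applies, because $r>\sum_{i<s}\binom ki$. Some $s$ distinct rows and $s$ distinct columns, suitably ordered, then display $H$. Summing over the choices of these rows and columns, we find
\[
\frac12\leq r^sk^s\,\frac{b_sR^{2s}}{|Y|}\leq\frac{b_sR^{2s^2+4s}}{|Y|}\leq\frac{b_sR^{4s^2}}{|Y|},
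\]
contrary to the hypothesis on $|Y|$.
\end{proof}

The third fact is that nearly equal translates force $w$ to be large. It is a local form of the logarithmic lower bound for $\|f\|$ conjectured by Littlewood and proved by Konyagin \cite{Ko} and by McGehee, Pigno and Smith \cite{MPS}. As in the work of Green and Konyagin \cite{GK}, the point is that an integer-valued function cannot go from $1$ to $0$ gradually. Given a non-empty $X\subseteq S$ we define the {\it defect function}
\[
\Delta(t):=\max_{y\in\Z}\frac1{|X|}\sum_{x\in X}|f(y+x+t)-f(y+x)|,\qquad t\in\Z.
\]
It is even and subadditive, and $\Delta(0)=0$. Taking $y=0$ shows that $\Delta(t)=1$ when $|t|$ is large.

\begin{lem}\label{jump}
Let $J\geq1$ be an integer and let $U\subset\Z$ be finite with $|U|\geq2$. If $\Delta(u-u')\leq8^{-J}$ for all $u,u'\in U$, then
\[
\frac1{|U|^2}\sum_{u,u'\in U}w(u-u')\geq\frac J{34}.
\]
\end{lem}

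\begin{proof}
Put $\varepsilon=8^{-J}$ and fix a non-zero $t\in U-U$. Let $\nu$ be the distribution of $u-u'$ for independent uniform $u,u'\in U$, so that $\wh\nu\geq0$.

For $0\leq j\leq J$ let $\ell_j$ be the least positive integer with $\Delta(\ell_jt)\geq8^j\varepsilon$. If $0\leq\ell<2\ell_j$, then subadditivity gives $\Delta(\ell t)\leq2\cdot8^j\varepsilon+\varepsilon<8^{j+1}\varepsilon$. Hence $\ell_{j+1}\geq2\ell_j$ for $j<J$.

Fix $j<J$. Let $\alpha_j$ be the uniform distribution on $\{0,t,\ldots,(\ell_j-1)t\}$ and put $f_j=f*\nu*\alpha_j$. This is an average of translates of $f$ by integers of defect at most $2\cdot8^j\varepsilon$, so
\[
\sum_{x\in X}|f_j(y+x)-f(y+x)|\leq2\cdot8^j\varepsilon|X|,\qquad y\in\Z.
\]
Let $\tau=\ell_{j+1}t$. For some $y$ the set $E$ of those $a\in y+X$ with $|f(a+\tau)-f(a)|=1$ has at least $8^{j+1}\varepsilon|X|$ elements. Then
\[
\sum_{a\in E}|f_j(a+\tau)-f_j(a)|\geq|E|-4\cdot8^j\varepsilon|X|\geq\frac{|E|}2.
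\]
One term of this sum is therefore at least $1/2$. By Fourier inversion,
\[
\frac12\leq\int_0^1|\wh f|\,\wh\nu\,\psi_j,\qquad
\psi_j(\theta):=|\wh{\alpha_j}(\theta)|\,|e(\ell_{j+1}t\theta)-1|.
\]

If $\xi$ is the distance from $t\theta$ to the nearest integer, then
\[
\psi_j(\theta)\leq\min\Bigl(1,\frac1{2\ell_j\xi}\Bigr)\min(2,2\pi\ell_{j+1}\xi).
\]
We sum this over $j<J$, using $\ell_{j+1}\geq2\ell_j$. The terms with $\ell_{j+1}\xi\leq1$ contribute at most $4\pi$, and those with $\ell_j\xi>1$ at most $2$. At most one term remains, and it is at most $2$. Thus $\sum_j\psi_j\leq17$, and
\[
\frac J2\leq17\int_0^1|\wh f|\,\wh\nu\leq17\int_0^1\wh w\,\wh\nu=17\sum_mw(m)\nu(m).\qedhere
\]
\end{proof}

We now put the three facts together. For a dense set all that we need to know about $\sigma_{-1}$ is that its moments grow slowly.

\begin{proof}[Proof of Theorem \ref{dense}]
We have $\sigma_{-1}(m)\leq\prod_{q\mid m}(1-1/q)^{-1}$, where $q$ runs over primes. Writing the $k$-th power of this product as a sum over the squarefree divisors of $m$, we get for every integer $k\geq2$
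\[
\frac1{2N}\sum_{1\leq m\leq2N}\sigma_{-1}(m)^k
\leq\prod_q\left(1+\frac{(1-1/q)^{-k}-1}q\right)\leq(c_0\log k)^k
\]
with $c_0$ absolute. For the last step, bound the factors with $q\leq k$ by $(1-1/q)^{-k}$ and use Mertens' theorem; the other factors are at most $1+2k/(q(q-1))$ and have product at most $e^2$.

Take $w$ as in Lemma \ref{maj} and let $K=\max(4,w(0))$. It follows that there is an absolute $c_1$ with the following property. If $p\geq2$ is even and $K^p\leq N$, then
\begin{equation}\label{mom}
\sum_mw(m)^p\leq NL^p,\qquad\text{where }L:=c_1\log^2p\geq1.
\end{equation}
Let $s$ be the least power of $2$ with $s\geq16L^2$, and put
\[
J=\lfloor68L\rfloor+1,\qquad\gamma=\frac{\delta8^{-J}}6,\qquad R=\frac{5s}\gamma.
\]
We choose $p$ to be the least even integer exceeding $c_2\log^2(2/\delta)$, where $c_2\geq1$. Then $\log(1/\delta)\leq\sqrt p$, and so
\[
s^2\log R\ll(\log p)^8\bigl(\log^2p+\sqrt p\,\bigr).
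\]
Taking for $c_2$ a large enough absolute constant, we ensure that $R^{5s^2}\leq2^p$.

We claim that $K^p>N$. Suppose not. Then \eqref{mom} and Lemma \ref{pat}(i) give $b_s\leq2^{-p}N$. So Lemma \ref{near} applies to $X=A$ and to $Y=\{-2N,\ldots,N-1\}$, which has $3N$ elements. It yields a set $U\subseteq A$ with
\[
|U|\geq R^{-5s}\delta N\geq2^{-p}N\geq2.
\]
For $u\in A$ the function $y\mapsto f(u+y)$ vanishes outside $Y$. Hence for all $u,u'\in U$
\[
\Delta(u-u')\leq\frac{2\gamma|Y|}{|A|}\leq8^{-J}.
\]
The distribution $\nu$ of $u-u'$ is bounded by $1/|U|$. By Lemma \ref{jump}, H\"older's inequality and \eqref{mom},
\[
\frac J{34}\leq\sum_mw(m)\nu(m)\leq\left(\frac{NL^p}{|U|}\right)^{1/p}\leq2L.
\]
This contradicts the choice of $J$ and proves the claim.

For $N\geq4^p$ the claim says that $w(0)>N^{1/p}$. By Lemma \ref{maj},
\[
\log M(A)\geq\frac{N^{1/p}}{12(1+\log2N)},
\]
which is at least $N^{1/(2p)}$ when $N$ is large in terms of $\delta$. Since $p\ll\log^2(2/\delta)$, the theorem follows.
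\end{proof}

For a sparse set there is no interval to play the part of $Y$, and we have to construct a substitute. This leads to a statement in which $N$ does not appear.

\begin{prop}
Let $K\geq2$ and $L\geq1$. Suppose that the indicator function of a finite non-empty set $S\subset\Z$ has a majorant $w$ with $w(0)\leq K$ and $|w(m)|\leq L$ for all $m\neq0$. Then
\[
\log|S|\ll L^4(L+\log K).
\]
\end{prop}

\begin{proof}
By H\"older's inequality the number of solutions of $a_1+a_2=a_3+a_4$ in $S$ is
\[
\int_0^1|\wh f|^4\geq\frac{|S|^3}{\|f\|^2}\geq\frac{|S|^3}{K^2}.
\]
For a set with this many solutions, the Balog--Szemer\'edi--Gowers theorem and the Pl\"unnecke--Ruzsa inequalities \cite[\S2.5 and \S6.5]{TV} provide a subset $X\subseteq S$ and a number $1\leq Q\leq K^{O(1)}$ such that
\[
|S|\leq Q|X|,\qquad|5X-5X|\leq Q|X|.
\]
Here $kX$ denotes the $k$-fold sumset. Let $s$ be the least power of $2$ with $s\geq16L^2$, and put
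\[
J=\lfloor68L\rfloor+1,\qquad\varepsilon=8^{-J},\qquad
\gamma=\frac{\varepsilon^2}{4Q^2},\qquad R=\frac{20sQ^3}{\varepsilon^2}.
\]
As $s\ll L^2$ and $\log R\ll L+\log K$, it is enough to prove that $|X|\leq(KR)^{5s^2}$. Suppose that this fails.

Call $y\in\Z$ {\it popular} if $|S\cap(y+2X)|\geq\varepsilon|X|/2$. Every element of $-X$ is popular. Let $T$ be a maximal set of popular $y$ for which the sets $y+2X$ are disjoint. Then $1\leq|T|\leq2Q/\varepsilon$, and every popular $y$ lies in $T+2X-2X$. The set
\[
Y:=T+3X-2X
\]
thus contains $y+X$ for every popular $y$, and
\[
|X|\leq|Y|\leq\frac{2Q^2}\varepsilon|X|,\qquad|Y-Y|\leq|T|^2Q|X|\leq R|Y|.
\]
By Lemma \ref{pat}(ii) we also have $|Y|>b_sR^{5s^2}$. Lemma \ref{near} therefore gives a set $U\subseteq X$ with $|U|\geq R^{-5s}|X|\geq K$.

For $u,u'\in U$ and $y\in\Z$ consider
\[
\sum_{x\in X}|f(y+x+u)-f(y+x+u')|.
\]
If $y$ is popular, this is at most $2\gamma|Y|\leq\varepsilon|X|$. If it is not, this is at most $2|S\cap(y+2X)|\leq\varepsilon|X|$. So $\Delta(u-u')\leq\varepsilon$. Applying Lemma \ref{jump} and separating the terms with $u=u'$, we obtain
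\[
\frac J{34}\leq\frac K{|U|}+L\leq2L,
\]
a contradiction.
\end{proof}

It is now easy to deduce Theorem \ref{sparse}. We have $\sigma_{-1}(m)\ll\log\log N$ for $0<|m|<2N$. By Lemma \ref{maj} the Proposition applies to $S=A\cup(-A)$ with $L\ll(\log\log N)^2$ and $K=2+12\lambda(1+\log2N)$. Since $\lambda\geq\log\sqrt2$, we have $\log K\leq\log\lambda+O(\log\log N)$. Thus
\[
\frac{c\log n}{(\log\log N)^8}\leq\log\lambda+O\bigl((\log\log N)^2\bigr),
\]
as asserted.

We end with a case in which no restriction on the size of the $a_j$ is needed. The losses above come from the divergence of $\sum1/k$, and they disappear if $\log|1-e(\theta)|$ is replaced by the periodic Bernoulli function $B_2(\{\theta\})=\pi^{-2}\sum_{k\geq1}k^{-2}\cos2\pi k\theta$. This function governs the theta blocks of Gritsenko, Skoruppa and Zagier \cite{GSZ}. A block $\eta^{2h-n}\vartheta_{a_1}\cdots\vartheta_{a_n}$ of weight $h\in\frac12\Z$ is a holomorphic Jacobi form precisely when
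\[
\frac h6+\sum_jB_2(\{a_j\theta\})\geq0,\qquad\theta\in\R,
\]
which forces $h\geq1/2$. If repetitions are allowed, the cosine polynomials of \cite{BK} give examples with $h\ll(\log n)^3$. Suppose instead that the $a_j$ are distinct. Repeat the proof of Lemma \ref{maj}, taking for $F$ the left side multiplied by $2\pi^2$ and using the weights $1/d^2$ in place of $1/d$. This gives a majorant with $w(0)\ll h$ and $0\leq w(m)\leq3\zeta(2)^2$ for $m\neq0$. By the Proposition, every holomorphic theta block with $n$ distinct factors has weight $h\gg n^c$ for an absolute constant $c>0$.

\end{document}
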